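\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\height}{\operatorname{ht}}
\newcommand{\lin}{{\rm lin}}
\newcommand{\mida}{{\rm mida}}
\newcommand{\Ub}{\overline{U}}
\newcommand{\Tb}{\overline{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fz}{\mathfrak{z}}

\def\pr{\noindent{\bf Proof:}~}
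\def\epr{\hfill{\bf QED}\medskip}

\begin{document}

\title[Characters of minimal degree of Sylow $p$-subgroups]{On the characters
of minimal degree in the antichain families of Sylow $p$-subgroups of
Chevalley groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The irreducible characters of a Sylow $p$-subgroup of an untwisted Chevalley
group over $\F_q$, $q=p^a$, fall into families indexed by the antichains
$\Sigma$ of positive roots. Himstedt, Le and Magaard described the characters of
minimal degree in the families with $|\Sigma|=1$. We treat all antichains in all
types. For good $p$ the minimal degree is $q^{d(\Sigma)}$, where $d(\Sigma)$ is
an explicit count of roots, and for every bad $p$ this fails for some $\Sigma$.
We parameterize the characters of minimal degree by linear characters of
subquotients, and the whole family by the simple modules of a Hecke algebra. For
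large $p$ we express the number of characters of each degree through the rank
loci of an explicit matrix. An example in type $A_{10}$ shows that, unlike for
single roots, one subquotient does not suffice in general.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $\Phi$ be an irreducible root system of type $Y_n$ with positive roots
$\Phi^+$, and let $q$ be a power of a prime $p$. The root subgroups $X_\beta$,
$\beta\in\Phi^+$, of the Chevalley group $Y_n(q)$ generate a Sylow $p$-subgroup
$U=UY_n(q)$. Himstedt, Le and Magaard \cite{HLM} divided the set $\Irr(U)$ of its
complex irreducible characters into families $\Irr(U)_\Sigma$, one for each
antichain $\Sigma$ of the root poset $(\Phi^+,\preceq)$. Extending their
terminology, we call the members of minimal degree of a family its
\emph{midafis}.

The main theorems of \cite{HLM} concern the case $\Sigma=\{\alpha\}$, and assume
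that $p$ is not \emph{very bad}, that is, $p>2$ in types $B_n$, $C_n$, $F_4$ and
$p>3$ in type $G_2$. They put the midafis with a given restriction to $X_\alpha$
in bijection with the linear characters of a subquotient $\Tb_\alpha$ of $U$. The
proof goes type by type and uses a computer for $F_4$ and $E_n$. The bijection
extends to the whole family for the classical types and $G_2$, but this extension
is not obtained for $2$, $2$, $11$ and $46$ roots in types $F_4$, $E_6$, $E_7$
and $E_8$, respectively.

Since then, computer calculations have given all of $\Irr(U)$ in rank at most
$4$ and in types $D_6$ and $E_6$; see \cite{GLMP}, \cite{LMP2}, \cite{LMP3}. For
large $p$, Goodwin, Mosch and R\"ohrle \cite{GMR} cover the groups of rank at
most $8$ other than $E_8$. In unbounded rank and large characteristic there are
results on special coadjoint orbits: those attached to orthogonal sets of roots
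\cite{Ig}, and, in classical types, those of large dimension \cite{IV} or of
dimension at most $6$ \cite{IP}. The last paper also relates the dimension of an
orbit to its support. To our knowledge, the minimal degree in $\Irr(U)_\Sigma$
has not been determined for general $\Sigma$.

In this paper $\Sigma$ is an arbitrary non-empty antichain. We put
\[
w(\Sigma):=\{\beta\in\Phi^+\mid \beta\preceq\alpha \text{ for some }
\alpha\in\Sigma\},
\]
and $k(\Sigma):=\Phi^+\setminus w(\Sigma)$, $v(\Sigma):=w(\Sigma)\setminus\Sigma$.
Let $\Ub$ be the quotient of $U$ by the product of the $X_\beta$ with
$\beta\in k(\Sigma)$. The group $Z:=\prod_{\alpha\in\Sigma}X_\alpha$ is central
in $\Ub$, and $\Irr(U)_\Sigma$ consists of the irreducible characters of $\Ub$
which are nontrivial on every factor of $Z$. We write $m(\Sigma)$ for the
smallest of their degrees.

Let $\omega$ be the linear form on $\R\Phi$ which takes the value $2$ on each
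root of $\Sigma$ and vanishes on $\Sigma^\perp$. We define
\[
d(\Sigma):=\bigl|\{\beta\in v(\Sigma)\mid\omega(\beta)\ge2\}\bigr|
+\tfrac12\,\bigl|\{\beta\in v(\Sigma)\mid\omega(\beta)=1\}\bigr|.
\]
Let $B_\Sigma$ be the alternating matrix indexed by $v(\Sigma)$ whose
$(\beta,\gamma)$-entry is the Chevalley structure constant $N_{\beta,\gamma}$ if
$\beta+\gamma\in\Sigma$, and $0$ otherwise. We denote its rank modulo $p$ by
$2r(\Sigma)$. Our first main result reads as follows.

\begin{thm} \label{thm:degree}
Let $\Phi$ be an irreducible root system and $q$ a power of a prime $p$.
\begin{enumerate}
\item[(a)] For every antichain $\Sigma$ we have
  $q^{r(\Sigma)}\le m(\Sigma)\le q^{d(\Sigma)}$.
\item[(b)] Suppose that $p$ is good for $\Phi$, or that $|\Sigma|=1$ and $p$ is
  not very bad. Then $r(\Sigma)=d(\Sigma)$, and so
  \[
  m(\Sigma)=q^{d(\Sigma)}.
  \]
  Every linear character of the source group $S$ of
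  Definition~\ref{def:source} which is nontrivial on all $X_\alpha$,
  $\alpha\in\Sigma$, induces to a midafi.
\item[(c)] If $p$ is bad for $\Phi$, then $m(\Sigma)<q^{d(\Sigma)}$ for some
  antichain $\Sigma$.
\end{enumerate}
\end{thm}

Thus the formula holds for all antichains if and only if $p$ is good. The proof
for good $p$ is uniform in $\Phi$, and no computer is used anywhere. The
characters in (c) are known. They have the degrees $q^3/2$ in $D_4$ \cite{HLMD4},
$q^4/3$ in $F_4$ \cite{GLMP}, and $q^7/3$ in $E_6$ and $q^{16}/5$ in $E_8$
\cite{LM}; see also \cite{LMP1}. We shall see that the exponents $3$, $4$, $7$,
$16$ are values of $d(\Sigma)$.

We turn to character correspondences. The diagonal automorphisms of $U$ are
transitive on the $(q-1)^{|\Sigma|}$ linear characters of $Z$ which are
nontrivial on every factor. So it is enough to describe the set
$\Irr(\Ub,\lambda)$ of characters lying over one of them, say $\lambda$, and its
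subset $\Irr^\mida(\Ub,\lambda)$ of midafis. In Section~\ref{sec:arms} we define
products of root subgroups $L\le A$ of $\Ub$ such that $A$ is abelian and normal,
$L\times Z\le A$ and $|L|=q^{r(\Sigma)}$. Let
$\tilde\lambda:=\mathbf 1_L\times\lambda$, let $\varepsilon\in\C[LZ]$ be the
corresponding idempotent, and let $\mathcal H:=\varepsilon\,\C\Ub\,\varepsilon$.

\begin{thm} \label{thm:corr}
Let $\Sigma$ be an antichain, let $p$ be arbitrary and put $r:=r(\Sigma)$.
\begin{enumerate}
\item[(a)] The map $V\mapsto\varepsilon V$ induces a one to one correspondence
  between $\Irr(\Ub,\lambda)$ and $\Irr(\mathcal H)$ which divides all degrees by
  $q^r$. The algebra $\mathcal H$ has dimension $q^{|v(\Sigma)|-2r}$.
\item[(b)] Suppose that $r=d(\Sigma)$, as is the case for good $p$. Let
  $\mathcal M$ be the set of those $\varphi\in\Irr(A,\tilde\lambda)$ whose inertia
  group $I_\varphi$ has index $q^r$ in $\Ub$ and which have an extension
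  $\hat\varphi$ to $I_\varphi$. Fix one $\hat\varphi$ for each $\varphi$. Then
  \[
  \Psi:\bigsqcup_{\varphi\in\mathcal M}\Irr^\lin(I_\varphi/A)\to
  \Irr^\mida(\Ub,\lambda),\qquad (\varphi,\mu)\mapsto(\hat\varphi\mu)^{\Ub}
  \]
  is a one to one correspondence.
\end{enumerate}
\end{thm}

For large $p$ the parameters can be given by equations. In
Section~\ref{sec:count} we write down an alternating $c\times c$ matrix $\Pi$,
where $c:=|v(\Sigma)|-2r(\Sigma)$, whose entries are polynomials over $\F_p$ in
$c$ variables.

\begin{thm} \label{thm:count}
Suppose that $p>\height(\alpha)$ for all $\alpha\in\Sigma$. Then every character
in $\Irr(U)_\Sigma$ has degree $q^{r(\Sigma)+k}$ for some integer $k\ge0$, and
the number of those of degree $q^{r(\Sigma)+k}$ is
\[
(q-1)^{|\Sigma|}\,q^{-2k}\,\bigl|\{\xi\in\F_q^{\,c}\mid\rank\Pi(\xi)=2k\}\bigr|.
\]
The set $\Irr^\mida(\Ub,\lambda)$ is in bijection with the set of zeros of $\Pi$
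in $\F_q^{\,c}$.
\end{thm}

Theorems \ref{thm:corr}(a) and \ref{thm:count} include the single roots for which
\cite{HLM} describes only the midafis. For a single long root the entries of
$\Pi$ have degree at most $2$; see Remark~\ref{rem:single}. For the roots covered
by \cite[Theorems 1.1 and 1.3]{HLM}, a comparison of degrees gives
$\mathcal H\cong\C\Tb_\alpha$. Moreover, for all single roots \cite{HLM}
parameterizes the midafis by one group, where Theorem~\ref{thm:corr}(b) uses
several. We do not reprove this. One would like to have such a group for every
antichain, but our last result shows that this is impossible. We write $(i,j)$
for the root $e_i-e_j$.

\begin{thm} \label{thm:example}
Let $\Phi$ be of type $A_{10}$, let $q$ be arbitrary and let
\[
\Sigma=\{(1,4),\,(2,5),\,(3,6),\,(5,7),\,(6,9),\,(7,10),\,(8,11)\}.
\]
Then $\Irr(\Ub,\lambda)$ consists of $q^2(2q-1)$ characters of degree $q^7$ and
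$(q-1)^2$ characters of degree $q^8$. Hence $\Irr^\mida(\Ub,\lambda)$ is not in
bijection with the linear characters of any subquotient of $U$, and $\mathcal H$
is not the group algebra of any finite group.
\end{thm}

We leave open the exact value of $m(\Sigma)$ when $r(\Sigma)<d(\Sigma)$, and the
question whether Theorem~\ref{thm:count} holds for all good primes.

Our method is to grade the roots in two ways. The first grading comes from a
point of the dominant chamber at which all roots of $\Sigma$ take the value $1$,
and it gives the lower bound. Yu \cite{Yu} used such a point to find the closed
adjoint orbit of a Borel subgroup attached to an antichain. The second grading is
$\omega$, the Dynkin grading of a nilpotent element supported on $\Sigma$, and it
tells us which subgroup to induce from. This use of $\omega$, and the algebra
$\mathcal H$, are modelled on Kawanaka's generalized Gelfand--Graev
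representations \cite{Kaw} and on Premet's proof of the Kac--Weisfeiler
conjecture \cite{Pr95}.

Section~\ref{sec:nota} collects notation and the quoted results on roots and
nilpotent elements. The two gradings are set up in Section~\ref{sec:gradings}. In
Section~\ref{sec:arms} we attach an arm, a leg and a source group to an
antichain, and in Section~\ref{sec:midafis} we deduce
Theorem~\ref{thm:degree}(a),(b) and Theorem~\ref{thm:corr}.
Sections~\ref{sec:count}, \ref{sec:bad} and \ref{sec:example} contain the proofs
of Theorems~\ref{thm:count}, \ref{thm:degree}(c) and \ref{thm:example}.

\section{Notation and preliminaries} \label{sec:nota}

\subsection{Character theoretic setting}

For finite groups $H\le G$ and $\theta\in\Irr(H)$, the induced character is
$\theta^G$, and $\Irr(G,\theta)$ is the set of its irreducible constituents. The
linear characters of $G$ form the set $\Irr^\lin(G)$. Characters of a quotient
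are identified with their inflations. We use Clifford theory as in
\cite[Chapter 6]{Is}, and the conventions $g^h=h^{-1}gh=g[g,h]$. We fix a
nontrivial character $\psi$ of $(\F_q,+)$.

\subsection{Lie theoretic setting}

The root elements $x_\beta(t)$ come from a Chevalley basis with
$[e_\beta,e_\gamma]=N_{\beta,\gamma}e_{\beta+\gamma}$. By the commutator
relations \cite[Chapter 5]{Ca}, for positive roots $\beta,\gamma$ the element
$[x_\beta(s),x_\gamma(t)]$ is trivial if $\beta+\gamma$ is not a root. Otherwise
it is the product of $x_{\beta+\gamma}(N_{\beta,\gamma}st)$ and of elements of
the groups $X_{i\beta+j\gamma}$ with $i,j\ge1$ and $i+j\ge3$.

As in \cite{HLM}, a \emph{closed pattern} is a subset $M\subseteq\Phi^+$ which
contains every root that is a sum of two of its elements. Then
$P(M):=\prod_{\beta\in M}X_\beta$ is a subgroup of order $q^{|M|}$. A
\emph{normal pattern} is an upper order ideal of $\Phi^+$, and it gives a normal
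subgroup. So $\Ub=U/P(k(\Sigma))$. We identify $X_\beta$ with its image in $\Ub$
for $\beta\in w(\Sigma)$.

The families partition $\Irr(U)$ for every $p$. Indeed, let $N$ be the largest
normal pattern with $P(N)$ in the kernel of $\chi$. Then $\chi\in\Irr(U)_\Sigma$
precisely when $\Sigma$ is the set of maximal elements of $\Phi^+\setminus N$.
The empty antichain accounts for the trivial character only.

Recall that $2$ is \emph{bad} outside type $A_n$, that $3$ is bad for the
exceptional types and $5$ for $E_8$, and that all other primes are \emph{good}.
We need three known results.

\begin{thm}[Sommers {\cite[Theorem 1]{So}}] \label{thm:sommers}
Every antichain of $\Phi^+$ is conjugate under the Weyl group to a set of simple
roots.
\end{thm}

\begin{thm}[Shi {\cite[Theorem 1.4]{Shi}}] \label{thm:shi}
For every normal pattern $N$ there is a linear form $\nu$ on $\R\Phi$ with
$\nu>1$ on $N$ and $0<\nu<1$ on $\Phi^+\setminus N$.
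\end{thm}

\begin{thm}[see {\cite[2.9, 5.3, 5.8]{Ja}} and \cite{Pr03}] \label{thm:nilp}
Let $p$ be good. Let $\mathbf G$ be $\mathrm{GL}_{n+1}$ in type $A_n$ and the
simply connected simple group of type $\Phi$ otherwise, over $\overline\F_p$. Its
Lie algebra $\fg$ has a nondegenerate $\mathbf G$-invariant symmetric bilinear
form. Let $e$ be a distinguished nilpotent element, for instance a regular one,
of the Lie algebra of a Levi subgroup $\mathbf M$. If $\tau$ is a cocharacter of
$[\mathbf M,\mathbf M]$ for which $e$ has weight $2$, then all weights of $\tau$
on the centralizer of $e$ in $\fg$ are nonnegative.
\end{thm}

From now on we fix $\Sigma$ and abbreviate $v(\Sigma)$, $d(\Sigma)$, $r(\Sigma)$
to $v$, $d$, $r$. By Theorem~\ref{thm:sommers}, the set $\Sigma$ is a base of the
root system $\Phi_\Sigma:=\Phi\cap\R\Sigma$ and is part of a basis of $\Z\Phi$.
Hence a homomorphism $\eta:\Z\Phi\to\F_q^\times$ can be prescribed arbitrarily on
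$\Sigma$. The automorphisms $x_\beta(t)\mapsto x_\beta(\eta(\beta)t)$ therefore
have the transitivity property stated in the introduction, and we may take
\[
\lambda\Bigl(\prod_{\alpha\in\Sigma}x_\alpha(t_\alpha)\Bigr)
:=\psi\Bigl(\sum_{\alpha\in\Sigma}t_\alpha\Bigr).
\]

\section{Levels and weights} \label{sec:gradings}

In this section we introduce the two gradings. The existence of a strictly
dominant linear form which is constant on $\Sigma$ is known; see \cite{DS} and
\cite{Yu}. We need a slightly more precise statement.

\begin{lem} \label{la:level}
There is a linear form $\nu$ on $\R\Phi$ such that $0<\nu<1$ on $v$, $\nu=1$ on
$\Sigma$, $\nu>1$ on $k(\Sigma)$, and $\nu(\beta)\ne\frac12$ for all roots
$\beta$.
\end{lem}

\pr
Let $C$ be the open convex set of forms with $0<\nu<1$ on $v$ and $\nu>1$ on
$k(\Sigma)$. For each $\Sigma'\subseteq\Sigma$ the set $k(\Sigma)\cup\Sigma'$ is
a normal pattern. By Theorem~\ref{thm:shi}, the image of $C$ under the affine map
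$\nu\mapsto(\nu(\alpha)-1)_{\alpha\in\Sigma}$ thus meets every open orthant of
$\R^\Sigma$. A convex set which misses $0$ lies in a closed half space with $0$
on its boundary, and so it misses some open orthant. Hence the image contains
$0$.

So $C$ meets the affine space $E$ of forms with $\nu=1$ on $\Sigma$ in a
non-empty open subset of $E$. For $\beta\in\Phi_\Sigma$ the function
$\nu\mapsto\nu(\beta)$ is an integer constant on $E$, and for all other roots it
is not constant. We can therefore avoid the value $\frac12$.
\epr

We fix such a form and call $\nu(\beta)$ the \emph{level} and $\omega(\beta)$ the
\emph{weight} of $\beta$. Note that $\Sigma$ is the set of all roots of level
$1$, and that $v$ is the set of all roots of level strictly between $0$ and $1$.
We split $v$ into
\[
v^-:=\{\beta\in v\mid\nu(\beta)<\tfrac12\}\quad\text{and}\quad
v^+:=\{\beta\in v\mid\nu(\beta)>\tfrac12\}.
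\]
Let $h_\Sigma$ be the sum of the positive coroots of $\Phi_\Sigma$. Then
$\omega=\langle\,\cdot\,,h_\Sigma\rangle$, since the two sides agree on $\Sigma$
and on $\Sigma^\perp$. In particular, weights are integers.

\begin{lem} \label{la:half}
The sets $v^-$ and $v^+$ contain equally many roots of weight $1$.
\end{lem}

\pr
Let $w_0$ be the longest element of the Weyl group of $\Phi_\Sigma$ and
$\sigma:=-w_0$. The involution $\sigma$ permutes $\Phi$ and $\Sigma$ and acts as
$-1$ on $\Sigma^\perp$. Evaluating on $\Sigma$ and on $\Sigma^\perp$, we find
$\omega\circ\sigma=\omega$ and $\nu\circ\sigma=\omega-\nu$. So $\sigma$ maps the
roots of weight $1$ and level $t$ onto those of weight $1$ and level $1-t$.
\epr

\section{Arms, legs and source groups} \label{sec:arms}

The prime $p$ is arbitrary in this section. The names below are borrowed from
\cite{HLM}, but our arm and leg are chosen independently of each other and need
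not be disjoint.

\subsection{The arm}

\begin{defn} \label{def:arm}
The \emph{arm} of $\Sigma$ is
\[
a(\Sigma):=\{\beta\in v\mid\omega(\beta)\ge2\}\cup
\{\beta\in v^-\mid\omega(\beta)=1\}.
\]
We put $b(\Sigma):=v\setminus a(\Sigma)$.
\end{defn}

By Lemma~\ref{la:half} we have $|a(\Sigma)|=d$.

\begin{lem} \label{la:closed}
The set $b(\Sigma)\cup k(\Sigma)$ is a closed pattern.
\end{lem}

\pr
As $k(\Sigma)$ is normal, we only have to consider $\beta,\gamma\in b(\Sigma)$
such that $\beta+\gamma$ is a root of level at most $1$. The roots of $b(\Sigma)$
have weight at most $1$, and those of weight $1$ have level greater than
$\frac12$. So $\beta$ and $\gamma$ do not both have weight $1$, and
$\omega(\beta+\gamma)\le1$. In particular $\beta+\gamma\notin\Sigma$, which gives
$\beta+\gamma\in v$. If $\omega(\beta+\gamma)=1$, then one of the summands has
weight $1$, and so $\beta+\gamma\in v^+$. Hence $\beta+\gamma\in b(\Sigma)$.
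\epr

\begin{defn} \label{def:source}
Let $\Tb:=P(b(\Sigma)\cup k(\Sigma))/P(k(\Sigma))$. The \emph{source group} of
$\Sigma$ is the subgroup $S:=\Tb\times Z$ of $\Ub$.
\end{defn}

The product is direct because $Z$ is central and $\Sigma$ is disjoint from
$b(\Sigma)$. The index of $S$ in $\Ub$ is $q^{|a(\Sigma)|}=q^d$.

\begin{cor} \label{cor:upper}
We have $m(\Sigma)\le q^d$.
\end{cor}

\pr
The character $(\mathbf 1_{\Tb}\times\lambda)^{\Ub}$ has degree $q^d$. All its
constituents lie over $\lambda$, as $Z$ is central.
\epr

\subsection{The leg}

Let $A$ be the image in $\Ub$ of the pattern subgroup of all roots of level
greater than $\frac12$. It is normal. It is also abelian, since a sum of such
roots has level greater than $1$. So $A$ is the direct product of the $X_\beta$
with $\beta\in v^+\cup\Sigma$.

The $(\beta,\gamma)$-entry of $B_\Sigma$ vanishes unless
$\nu(\beta)+\nu(\gamma)=1$. So the blocks $v^+\times v^+$ and $v^-\times v^-$ are
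zero, and modulo $p$ the rows indexed by $v^+$ span a space of dimension $r$.

\begin{defn} \label{def:leg}
A \emph{leg} of $\Sigma$ is a set $\ell(\Sigma)\subseteq v^+$ of $r$ roots whose
rows in $B_\Sigma$ are linearly independent modulo $p$. We fix a leg and put
$L:=\prod_{\beta\in\ell(\Sigma)}X_\beta\le A$.
\end{defn}

\begin{prop} \label{prop:vanish}
Every $\chi\in\Irr(\Ub,\lambda)$ vanishes on $LZ\setminus Z$. Consequently
\begin{equation} \label{eq:mult}
(\chi|_{LZ},\tilde\lambda)=\chi(1)/q^r .
\end{equation}
\end{prop}

\pr
Let $g=z\prod_{\beta\in\ell(\Sigma)}x_\beta(y_\beta)$ with $z\in Z$ and not all
$y_\beta$ zero. Let $t$ be the least level of a root $\beta$ with $y_\beta\ne0$.
By the choice of the leg there is a root $\gamma\in v$ with
\[
y:=\sum_{\beta\in\ell(\Sigma),\ \nu(\beta)=t}y_\beta\,(B_\Sigma)_{\beta,\gamma}
\ne0 ,
\]
and necessarily $\nu(\gamma)=1-t$. Let $\nu(\beta)\ge t$. Then every root
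$i\beta+j\gamma$ with $i,j\ge1$ lies in $k(\Sigma)$, except that
$\beta+\gamma$ may lie in $\Sigma$ when $\nu(\beta)=t$. So, in $\Ub$, conjugation
by $x_\gamma(s)$ multiplies $x_\beta(y_\beta)$ by
$x_{\beta+\gamma}(N_{\beta,\gamma}y_\beta s)$ if $\beta+\gamma\in\Sigma$, and
fixes it otherwise. Thus $g^{x_\gamma(s)}=gz_s$, where $z_s\in Z$ and
$\lambda(z_s)=\psi(ys)$. It follows that $\chi(g)=\psi(ys)\chi(g)$ for all
$s\in\F_q$, whence $\chi(g)=0$. Equation \eqref{eq:mult} now follows from
$\chi|_Z=\chi(1)\lambda$ and $|L|=q^r$.
\epr

\section{Midafis and character correspondences} \label{sec:midafis}

The left hand side of \eqref{eq:mult} is an integer, so $m(\Sigma)\ge q^r$.
Together with Corollary~\ref{cor:upper} this proves Theorem~\ref{thm:degree}(a).
In particular $r\le d$. We now give two conditions for equality.

\begin{prop} \label{prop:good}
If $p$ is good for $\Phi$, then $r=d$.
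\end{prop}

\pr
Let $\fg$ be as in Theorem~\ref{thm:nilp}, with invariant form $\kappa$. This form
pairs the root space $\fg_\beta$ nontrivially with $\fg_{-\beta}$ and trivially
with all other root spaces. Choose $e\in\bigoplus_{\alpha\in\Sigma}\fg_{-\alpha}$
with $\kappa(e,e_\alpha)=1$ for all $\alpha\in\Sigma$. Then $e$ is a regular
nilpotent element for the Levi subgroup with root system $\Phi_\Sigma$, and it
has weight $2$ for the cocharacter $-h_\Sigma$ of the derived group. By
Theorem~\ref{thm:nilp}, all weights of $h_\Sigma$ on the centralizer of $e$ in
$\fg$ are at most $0$.

Let $\fv$ and $\fa$ be the spans of the $e_\beta$ with $\beta\in v$ and
$\beta\in a(\Sigma)$, respectively. The alternating form
\[
B(y,y'):=\kappa(e,[y,y'])=\kappa([e,y],y')
\]
on $\fv$ has Gram matrix $B_\Sigma$ modulo $p$, and hence rank $2r$.

Let $0\ne y\in\fa$. The roots of the arm have positive weight, so $[e,y]\ne0$.
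This vector is a combination of root vectors $e_{\beta-\alpha}$ with
$\beta\in a(\Sigma)$ and $\alpha\in\Sigma$. For each of them the root
$\alpha-\beta$ has level strictly between $0$ and $1$, so it lies in $v$.
Therefore $B(y,\fv)\ne0$, and $\fa$ meets the radical of $B$ trivially.

Next, $\fa$ is totally isotropic. For if two roots of the arm had their sum in
$\Sigma$, then both would have weight $1$. They would then lie in $v^-$, and the
sum would have level less than $1$. So $\fa$ embeds as a totally isotropic
subspace in a symplectic space of dimension $2r$, and $d\le r$.
\epr

The \emph{hook} $h(\alpha)$ of \cite{HLM} consists of $\alpha$ and the roots
$\beta\in\Phi^+$ with $\alpha-\beta\in\Phi^+$.

\begin{lem} \label{la:single}
Let $\Sigma=\{\alpha\}$. Then $2d=|h(\alpha)|-1$. If $p$ is not very bad, then
$r=d$.
\end{lem}

\pr
Here $h_\Sigma=\alpha^\vee$. If $\beta\in v$ has positive weight, then
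$\alpha-\beta$ is a root of positive level, so $\beta\in h(\alpha)$. The map
$\beta\mapsto\alpha-\beta$ is an involution of $h(\alpha)\setminus\{\alpha\}$
which exchanges the weights $i$ and $2-i$. This gives the first claim. If $p$ is
not very bad, it divides no nonzero structure constant. Then $B_\Sigma$ is,
modulo $p$, an invertible monomial matrix on $h(\alpha)\setminus\{\alpha\}$ and
zero elsewhere.
\epr

\pr (of Theorem~\ref{thm:degree}(b))
By Proposition~\ref{prop:good} and Lemma~\ref{la:single} we have $r=d$, so
$m(\Sigma)=q^d$. A linear character of $S$ as in the statement induces to a
character of degree $q^d$ with all its constituents in $\Irr(U)_\Sigma$. It is
therefore irreducible and a midafi.
\epr

\pr (of Theorem~\ref{thm:corr})
(a) The algebra $\mathcal H$ is semisimple, and $V\mapsto\varepsilon V$ is a
bijection from the simple $\C\Ub$-modules with $\varepsilon V\ne0$ to the simple
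$\mathcal H$-modules, up to isomorphism; see \cite[\S11D]{CR}. Let $V$ afford
$\chi$. Then $\dim\varepsilon V=(\chi|_{LZ},\tilde\lambda)$. This is $0$ if
$\chi$ does not lie over $\lambda$, and is $\chi(1)/q^r$ otherwise, by
\eqref{eq:mult}. The squares of the degrees in $\Irr(\Ub,\lambda)$ add up to
$|\Ub:Z|=q^{|v|}$, which gives $\dim\mathcal H$.

\smallskip

(b) For $\varphi\in\mathcal M$, the characters $\hat\varphi\mu$ are the distinct
linear characters of $I_\varphi$ over $\varphi$. By the Clifford correspondence
they induce to distinct irreducible characters. These lie over $\lambda$ and have
degree $q^r=m(\Sigma)$, so they are midafis.

Conversely, let $\chi$ be a midafi over $\lambda$. By \eqref{eq:mult} we have
$(\chi|_{LZ},\tilde\lambda)=1$. So exactly one constituent $\varphi$ of $\chi|_A$
lies over $\tilde\lambda$, and it has multiplicity $1$. The Clifford
correspondent of $\chi$ in $\Irr(I_\varphi,\varphi)$ is thus linear, and
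$|\Ub:I_\varphi|=\chi(1)=q^r$. Hence $\varphi\in\mathcal M$, and $\chi$ has
exactly one preimage under $\Psi$.
\epr

\section{Counting the characters of a family} \label{sec:count}

\emph{In this section $p>\height(\alpha)$ for all $\alpha\in\Sigma$.}

\medskip

Let $\fu$ be the Lie algebra over $\F_q$ spanned by the $e_\beta$,
$\beta\in\Phi^+$, taken modulo those with $\beta\in k(\Sigma)$. It is graded by
level. We write $\fu=\fv\oplus\fz$ according to $w(\Sigma)=v\cup\Sigma$. Its
nilpotency class is less than $p$, so the Campbell--Hausdorff formula makes it a
group.

This group is isomorphic to $\Ub$ via $x_\beta(t)\mapsto te_\beta$. Indeed, the
commutator relations modulo $k(\Sigma)$ hold in the corresponding
Campbell--Hausdorff group over $\Q$. They are polynomial identities without $p$
in the denominators, so they hold in $\fu$. With the relations
$x_\beta(s)x_\beta(t)=x_\beta(s+t)$ they define $\Ub$. The resulting homomorphism
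is onto, and the two groups have the same order.

For $\xi\in\fu^*$ let $B_\xi$ be the form $(y,y')\mapsto\xi([y,y'])$ on $\fv$. The
orbit method for $p$-groups of class less than $p$ (see \cite{Kaz}, \cite{BS})
states that the functions
\[
\chi_O(y)=|O|^{-1/2}\sum_{\xi\in O}\psi(\xi(y)),
\]
where $O$ runs through the coadjoint orbits in $\fu^*$, are the distinct
irreducible characters of $\Ub$, and that $|O|=q^{\rank B_\xi}$ for $\xi\in O$.

Let $f\in\fu^*$ vanish on $\fv$ and satisfy $f(e_\alpha)=1$ for
$\alpha\in\Sigma$. The form $B_f$ has Gram matrix $B_\Sigma$. Its radical $\fc$ is
graded and has dimension $c=|v|-2r$. Choose a complement $\fm$ to $\fc$ in $\fv$
which is spanned by root vectors, and a basis of $\fc$ defined over $\F_p$. The
form $B_f$ pairs the level $t$ part $\fm_t$ of $\fm$ perfectly with $\fm_{1-t}$.
Put
\[
\mathcal X:=\{\xi\in\fu^*\mid\xi|_\fz=f|_\fz\}\quad\text{and}\quad
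\mathcal X_0:=\{\xi\in\mathcal X\mid\xi(\fm)=0\}.
\]
Then $\chi_O$ lies over $\lambda$ if and only if $O\subseteq\mathcal X$.
Restriction to $\fc$ identifies $\mathcal X_0$ with $\F_q^{\,c}$.

\begin{lem} \label{la:slice}
Every orbit $O\subseteq\mathcal X$ satisfies $|O\cap\mathcal X_0|=|O|/q^{2r}$.
\end{lem}

\pr
Let $\xi\in\mathcal X$, and regard $m=\sum_t m_t\in\fm$ as a group element. For
$y\in\fm_{1-t}$ we have
\[
(m\cdot\xi)(y)=\xi(\exp(-\operatorname{ad}m)y)=\xi(y)-B_f(m_t,y)+R(y),
\]
where the linear form $R$ depends only on $\xi$ and the $m_s$ with $s<t$. This is
because brackets of level greater than $1$ vanish. So the equation
$(m\cdot\xi)(\fm)=0$ determines the $m_t$ one after the other, for increasing
$t$, and has exactly one solution $m$. Hence $(m,\xi_0)\mapsto m^{-1}\cdot\xi_0$
is a bijection from $\fm\times(O\cap\mathcal X_0)$ onto $O$.
\epr

For $\xi\in\mathcal X_0$ write the Gram matrix of $B_\xi$ on $\fm\oplus\fc$ as
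\[
\begin{pmatrix}M(\xi)&K(\xi)\\-K(\xi)^{\mathsf T}&Q(\xi)\end{pmatrix}.
\]
The difference $M(f)-M(\xi)$ pairs $\fm_t$ only with levels less than $1-t$. So
the operator $D(\xi):=M(f)^{-1}(M(f)-M(\xi))$ strictly raises levels. It follows
that $M(\xi)$ is invertible, and that its inverse
$\sum_{i=0}^{2r}D(\xi)^iM(f)^{-1}$ is polynomial in $\xi$.

\begin{defn} \label{def:Pi}
We put $\Pi(\xi):=Q(\xi)+K(\xi)^{\mathsf T}M(\xi)^{-1}K(\xi)$.
\end{defn}

This is Dirac's formula for the Poisson structure on a transversal to the orbit
of $f$.

\medskip

\pr (of Theorem~\ref{thm:count})
The matrix $\Pi(\xi)$ is the Schur complement of $M(\xi)$, so
$\rank B_\xi=2r+\rank\Pi(\xi)$. By Lemma~\ref{la:slice}, every orbit
$O\subseteq\mathcal X$ contains some $\xi\in\mathcal X_0$. If $\Pi(\xi)$ has rank
$2k$, then $\chi_O(1)=q^{r+k}$ and $|O\cap\mathcal X_0|=q^{2k}$. This gives the
formula. Since $\Pi(f)=0$, the case $k=0$ occurs. So the midafis correspond to
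the orbits through zeros of $\Pi$, and each of these contains just one zero.
\epr

\begin{rem} \label{rem:single}
Let $\Sigma=\{\alpha\}$ with $\alpha$ long (every root counts as long in the
simply laced types), and let $p$ not be very bad. Then $\fc$ is spanned by the
$e_\gamma$ with $\gamma\in v\setminus h(\alpha)$, and $\fm$ by the $e_\beta$ with
$\beta\in h(\alpha)\setminus\{\alpha\}$. These $\beta$ all have weight $1$, and
$\alpha$ is the only root of weight $2$. So $M(\xi)=M(f)$, and
\[
\Pi(\xi)_{\gamma,\gamma'}=\xi([e_\gamma,e_{\gamma'}])+
\sum_{\beta\in h(\alpha)\setminus\{\alpha\}}
\frac{\xi([e_\beta,e_\gamma])\,\xi([e_{\alpha-\beta},e_{\gamma'}])}
{N_{\alpha-\beta,\beta}} .
\]
This covers all single root families of $UE_6(q)$, $UE_7(q)$ and $UE_8(q)$ with
$p>\height(\alpha)$.
\end{rem}

\section{Bad primes} \label{sec:bad}

In this section we prove Theorem~\ref{thm:degree}(c). Characters of the kind we
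need appear in \cite{HLMD4}, \cite{LM}, \cite{GLMP} and \cite{LMP1}. We include a
short construction, as we have to compare their degrees with $q^{d(\Sigma)}$.

If $\Sigma$ is supported on a subdiagram of the Dynkin diagram, then $\Ub$ and
$d(\Sigma)$ can be computed in that subdiagram. So we may assume that $(\Phi,p)$
is one of
\[
(B_2,2),\ (G_2,2),\ (G_2,3),\ (D_4,2),\ (F_4,3),\ (E_6,3),\ (E_8,5).
\]
In each case we choose $\Sigma$ so that $\Ub=\overline W\rtimes U_0$, where
$|U_0|=q^d$ and $\overline W\ge Z$ is an $\F_qU_0$-module. We then find
$1\ne u\in U_0$ and a linear form $\xi$ on $\overline W$ which is fixed by $u$
and is nonzero on every $X_\alpha$, $\alpha\in\Sigma$. This suffices. Indeed, the
product is semidirect, so $\psi\circ\xi$ extends to its inertia group. The
extension induces to a member of $\Irr(U)_\Sigma$ of degree at most $q^d/p$.

\subsection{Types $B_2$ and $G_2$}

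Let $\beta$ be the short and $\gamma$ the long simple root, and let
$\Sigma:=\{p\beta+\gamma\}$. The hook of this root has three elements, so $d=1$
by Lemma~\ref{la:single}. We take $U_0:=X_\beta$ and $u:=x_\beta(1)$. The module
$\overline W$ has a basis $e_0,\dots,e_p$, with $e_i$ belonging to the root
$i\beta+\gamma$. For a suitable choice of signs we have
$ue_i=\sum_k\binom ki e_k$. Let $\xi:=e_p^*-e_1^*$. Then
$\xi(ue_i)=\binom pi-\binom1i=\xi(e_i)$ in $\F_p$ for all $i$, as required.

\subsection{Types $D_4$, $F_4$, $E_6$ and $E_8$}

Let $\Sigma$ be the set of all roots of height $p+1$. Number the simple roots
$\alpha_1,\dots,\alpha_n$ as in \cite{Bo}, and let $j$ be as in
Table~\ref{tab:bad}. Let $\Phi_i$ be the set of positive roots in which
$\alpha_j$ has coefficient $i$. The tables of roots show the following.
\begin{enumerate}
\item[(1)] $\Sigma\subseteq\Phi_1$, and $w(\Sigma)$ consists of $\Phi_0$ and the
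  roots of $\Phi_1$ of height at most $p+1$.
\item[(2)] $\Phi_1$ has $n-1$ roots of height $p$, and its highest root has
  height $2p$.
\item[(3)] In the basis of simple coroots, $h_\Sigma$ has the coordinates in
  Table~\ref{tab:bad}. Thus $\omega(\alpha_j)=2-p$, and $\omega(\alpha_i)=1$ for
  $i\ne j$.
\end{enumerate}

\begin{table}[ht]
\caption{The antichain of roots of height $p+1$.} \label{tab:bad}
\begin{center}
\small
\begin{tabular}{|c|c|c|l|l|l|c|}
\hline
$\Phi$ & $p$ & $j$ & $h_\Sigma$ & type of $\Phi_0$ & $W^*$ & $d$\\
\hline
$D_4$ & $2$ & $2$ & $(2,3,2,2)$ & $3A_1$ & $V_2\otimes V_2\otimes V_2$ & $3$\\
$F_4$ & $3$ & $2$ & $(5,9,7,4)$ & $A_1+A_2$ & $V_2\otimes S^2V_3$ & $4$\\
$E_6$ & $3$ & $4$ & $(4,5,7,9,7,4)$ & $A_1+2A_2$ &
  $V_2\otimes V_3\otimes V_3$ & $7$\\
$E_8$ & $5$ & $5$ & $(14,20,27,39,30,24,17,9)$ & $A_3+A_4$ &
  $V_4\otimes\Lambda^2V_5$ & $16$\\
\hline
\end{tabular}
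\end{center}
\end{table}

By (3), a root of height $k$ has weight $k$ if it lies in $\Phi_0$, and weight
$k+1-p$ if it lies in $\Phi_1$. So (1) and (2) give
$d=(|\Phi_0|-(n-1))+\frac12\cdot2(n-1)=|\Phi_0|$.

The group $U_0:=P(\Phi_0)$ is a direct product of unitriangular groups. It acts
linearly on $W:=P(\bigcup_{i\ge1}\Phi_i)/P(\bigcup_{i\ge2}\Phi_i)$. By (1) we have
$\Ub=\overline W\rtimes U_0$, where $\overline W$ is the quotient of $W$ by the
root subgroups of height greater than $p+1$. The dual module $W^*$ is listed in
Table~\ref{tab:bad}, where $V_m$ denotes a natural module with basis
$v_1,\dots,v_m$. (These modules are irreducible for the Levi subgroup, so they
are determined by their weights.)

Let $u\in U_0$ act on each $V_m$ by $v_i\mapsto v_i+v_{i-1}$, where $v_0:=0$. As
$m\le p$ in all cases, $u$ has order $p$, and so $(u-1)^p=0$ on $W^*$. Let
$\xi_0\in W^*$ be the lowest weight vector of the standard basis. It is a
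coordinate function for the highest root of $\Phi_1$. Then
\[
\xi:=(u-1)^{p-1}\xi_0
\]
is fixed by $u$. The operator $u-1$ lowers the heights of coordinate functions,
and the part of it which lowers them by exactly $1$ is the derivation $\partial$
given by $v_i\mapsto v_{i-1}$. By (2), the form $\xi$ therefore factors through
$\overline W$, and its part of height $p+1$ is $\partial^{p-1}\xi_0$.

It remains to see that all basis vectors of this height occur in
$\partial^{p-1}\xi_0$. We expand by the Leibniz rule. The multinomial coefficients
divide $(p-1)!$ and so are prime to $p$. In the factors $V_m$ all coefficients are
$1$. In $S^2V_3$ and $\Lambda^2V_5$, writing $v_{ik}$ for $v_i\wedge v_k$, the
operator $\partial$ acts by
\begin{gather*}
v_3^2\mapsto 2v_2v_3\mapsto 2v_2^2+2v_1v_3,\\
v_{45}\mapsto v_{35}\mapsto v_{25}+v_{34}\mapsto v_{15}+2v_{24}
\mapsto 3v_{14}+2v_{23}.
\end{gather*}
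At each step all basis vectors of the relevant height occur, with coefficients
prime to $3$ and to $5$, respectively. So $\xi$ is nonzero on $X_\alpha$ for all
$\alpha\in\Sigma$. This completes the proof of Theorem~\ref{thm:degree}.

\section{An antichain in type $A_{10}$} \label{sec:example}

\pr (of Theorem~\ref{thm:example})
We view $U$ as the group of upper unitriangular $11\times11$ matrices. The set
$w(\Sigma)$ consists of all roots of height $1$ and $2$ and of the roots
$(i,i+3)$ with $i\in J:=\{1,2,3,6,7,8\}$. The roots of height at least $2$ give an
abelian normal subgroup $N$ of $\Ub$. The entries $s_i:=g_{i,i+1}$ identify
$\Ub/N$ with $\F_q^{10}$. The characters of $N$ over $\lambda$ are
\[
\varphi_y(g)=\psi\Bigl(\sum_{i\in J}g_{i,i+3}+\sum_{i=1}^9y_i\,g_{i,i+2}\Bigr),
\qquad y\in\F_q^9,\quad y_5=1.
\]
Let $g\in N$, and let $h\in\Ub$ have superdiagonal $(s_i)$. Passing from $g$ to
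$hgh^{-1}$ fixes $g_{i,i+2}$ and adds $s_ig_{i+1,i+3}-g_{i,i+2}s_{i+2}$ to
$g_{i,i+3}$. So $y$ is translated by
\[
(-s_3,\ s_1-s_4,\ s_2-s_5,\ s_3,\ 0,\ -s_8,\ s_6-s_9,\ s_7-s_{10},\ s_8).
\]
Hence all orbits have length $q^6$, and they are represented by the $q^2$ vectors
$y=(0,0,0,y_4,1,y_6,0,0,0)$. Their common inertia group $I$ is given by
\[
s_3=s_8=0,\quad s_1=s_4,\quad s_2=s_5,\quad s_9=s_6,\quad s_{10}=s_7 .
\]
So $I/N\cong\F_q^4$, with coordinates $s_4,\dots,s_7$.

For $h,h'\in I$ the value $\varphi_y([h,h'])$ depends only on the cosets modulo
$N$, so we may suppose that $h$ and $h'$ have no entries above the superdiagonal.
Each term of the $(i,i+3)$-entry of $[h,h']$ is then a product of superdiagonal
entries with the indices $i$, $i+1$, $i+2$. For $i\in J$ one of these indices is
$3$ or $8$, so the entry is $0$. For our representatives we get
\[
\varphi_y([h,h'])=\psi\bigl(y_4(s_4s_5'-s_5s_4')+(s_5s_6'-s_6s_5')
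+y_6(s_6s_7'-s_7s_6')\bigr).
\]
This alternating form on $I/N$ is nonzero and has Pfaffian $y_4y_6$. Since $I/N$
is abelian, the number of characters in $\Irr(I,\varphi_y)$ is the order of the
radical of the form, and their degree is the square root of its index. So there
are $q^2$ characters of degree $q$ for each of the $2q-1$ pairs with $y_4y_6=0$,
and there is one character of degree $q^2$ for each of the other $(q-1)^2$ pairs.
Induction to $\Ub$ gives the asserted numbers and degrees.

The number $q^2(2q-1)$ is not a power of $p$, so it is not the number of linear
characters of a $p$-group. Finally, all primes are good in type $A_n$, so $r=7$
by Theorem~\ref{thm:degree}(b). As $|v|=18$, Theorem~\ref{thm:corr}(a) shows that
$\mathcal H$ has dimension $q^4$ and has $q^2(2q-1)$ modules of dimension $1$. It
is therefore not a group algebra.
\epr

\begin{thebibliography}{99}

\bibitem{Bo} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Chapitres IV--VI,
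Hermann, Paris, 1968.

\bibitem{BS} M.~Boyarchenko and M.~Sabitova, \emph{The orbit method for profinite
groups and a $p$-adic analogue of Brown's theorem}, Israel J. Math. \textbf{165}
(2008), 67--91.

\bibitem{Ca} R.~W.~Carter, \emph{Simple groups of Lie type}, Wiley, London, 1972.

\bibitem{CR} C.~W.~Curtis and I.~Reiner, \emph{Methods of representation theory},
Vol.~I, Wiley, New York, 1981.

\bibitem{DS} G.~Dorpalen-Barry and C.~Stump, \emph{Shi arrangements restricted to
Weyl cones}, arXiv:2204.05829.

\bibitem{GLMP} S.~M.~Goodwin, T.~Le, K.~Magaard and A.~Paolini, \emph{Constructing
characters of Sylow $p$-subgroups of finite Chevalley groups}, J. Algebra
\textbf{468} (2016), 395--439.

\bibitem{GMR} S.~M.~Goodwin, P.~Mosch and G.~R\"ohrle, \emph{On the coadjoint
orbits of maximal unipotent subgroups of reductive groups}, Transform. Groups
\textbf{21} (2016), 399--426.

\bibitem{HLMD4} F.~Himstedt, T.~Le and K.~Magaard, \emph{Characters of the Sylow
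$p$-subgroups of the Chevalley groups $D_4(p^n)$}, J. Algebra \textbf{332}
(2011), 414--427.

\bibitem{HLM} F.~Himstedt, T.~Le and K.~Magaard, \emph{On the characters of the
Sylow $p$-subgroups of untwisted Chevalley groups $Y_n(p^a)$}, LMS J. Comput.
Math. \textbf{19} (2016), 303--359; arXiv:1508.00050.

\bibitem{Ig} M.~V.~Ignatyev, \emph{Orthogonal subsets of root systems and the
orbit method}, arXiv:1007.5220.

\bibitem{IP} M.~Ignatev and A.~Petukhov, \emph{Coadjoint orbits of low dimension
for nilradicals of Borel subalgebras in classical types}, arXiv:2507.20332.

\bibitem{IV} M.~Ignatev and M.~Venchakov, \emph{Orbits of maximal and submaximal
dimension for Sylow $p$-subgroups of finite classical groups}, arXiv:2608.27523.

\bibitem{Is} I.~M.~Isaacs, \emph{Character theory of finite groups}, Academic
Press, New York, 1976.

\bibitem{Ja} J.~C.~Jantzen, \emph{Nilpotent orbits in representation theory}, in:
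Lie theory, Progr. Math. \textbf{228}, Birkh\"auser, Boston, 2004, 1--211.

\bibitem{Kaw} N.~Kawanaka, \emph{Generalized Gelfand--Graev representations and
Ennola duality}, Adv. Stud. Pure Math. \textbf{6} (1985), 175--206.

\bibitem{Kaz} D.~Kazhdan, \emph{Proof of Springer's hypothesis}, Israel J. Math.
\textbf{28} (1977), 272--286.

\bibitem{LM} T.~Le and K.~Magaard, \emph{On the character degrees of Sylow
$p$-subgroups of Chevalley groups $G(p^f)$ of type $E$}, Forum Math. \textbf{27}
(2015), 1--55.

\bibitem{LMP1} T.~Le, K.~Magaard and A.~Paolini, \emph{On the character degrees of
a Sylow $p$-subgroup of a finite Chevalley group $G(p^f)$ over a bad prime},
arXiv:1708.05646.

\bibitem{LMP2} T.~Le, K.~Magaard and A.~Paolini, \emph{The irreducible characters
of the Sylow $p$-subgroups of the Chevalley groups $D_6(p^f)$ and $E_6(p^f)$},
arXiv:1712.09263.

\bibitem{LMP3} T.~Le, K.~Magaard and A.~Paolini, \emph{On the characters of Sylow
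$p$-subgroups of finite Chevalley groups $G(p^f)$ for arbitrary primes}, Math.
Comp. \textbf{89} (2020), 1501--1524.

\bibitem{Pr95} A.~Premet, \emph{Irreducible representations of Lie algebras of
reductive groups and the Kac--Weisfeiler conjecture}, Invent. Math. \textbf{121}
(1995), 79--117.

\bibitem{Pr03} A.~Premet, \emph{Nilpotent orbits in good characteristic and the
Kempf--Rousseau theory}, J. Algebra \textbf{260} (2003), 338--366.

\bibitem{Shi} J.-Y.~Shi, \emph{The number of $\oplus$-sign types}, Quart. J. Math.
Oxford (2) \textbf{48} (1997), 93--105.

\bibitem{So} E.~Sommers, \emph{$B$-stable ideals in the nilradical of a Borel
subalgebra}, Canad. Math. Bull. \textbf{48} (2005), 460--472.

\bibitem{Yu} R.~W.~T.~Yu, \emph{On adjoint orbits in nilpotent ideals of a Borel
subalgebra}, arXiv:2508.21647.

\end{thebibliography}

\end{document}
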